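\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\wo}{\overline{w}_0}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\pone}{\mathbb{P}^1}
\newcommand{\eqqhx}{QH^{*}_{T}(X)}
\newcommand{\pnop}{\Phi^+ \smallsetminus \Phi^+_P}
\newcommand{\dnop}{\Delta \smallsetminus \Delta_P}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{ithm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the equivariant quantum Chevalley rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Mihalcea's equivariant quantum Chevalley
formula for $X=G/P$ and of his theorem that this formula determines
all the structure constants. The first proof counts torus-fixed
rational curves which are unramified at a marked point. The second
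compares the ranks of two free modules.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proofs of the two theorems
of Mihalcea \cite{Mi} on the equivariant quantum cohomology of
$X=G/P$. Here $G$ is a connected semisimple complex group, and
$T\subset B\subset P$ are a maximal torus, a Borel subgroup and a
proper parabolic subgroup.

Put $\Lambda=H^*_T(pt)$. The algebra $\eqqhx$ is free over
$\Lambda[q]$ on the Schubert classes $\sigma(w)$. Its structure
constants, defined by
\[ \sigma(u)\circ\sigma(v)=\sum_{d,w} c_{u,v}^{w,d}\,q^d\sigma(w), \]
are called the equivariant quantum Littlewood--Richardson (EQLR)
coefficients. Such a coefficient is \emph{mixed} if $d\neq 0$ and its
degree as a homogeneous element of $\Lambda$ is positive.

\begin{ithm}\label{ichev}
If $\sigma(u)$ is a divisor class, every mixed coefficient
$c_{u,v}^{w,d}$ vanishes. The whole product $\sigma(u)\circ\sigma(v)$
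is given by formula \eqref{eqqcf} below.
\end{ithm}

The non-equivariant formula was stated by Peterson. Fulton and
Woodward \cite{FW} proved it by deducing from Kleiman's theorem that
opposite Schubert varieties impose transverse conditions on stable
maps, and then describing the resulting $T$-stable locus. Mihalcea
takes their formula as an input and uses transversality again to
eliminate the mixed terms. Buch and Mihalcea \cite{BM} instead apply
the divisor axiom and push forward the space of two-pointed curves
meeting a Schubert variety. The image of this space, a curve
neighborhood, is a Schubert variety because the moduli space is
irreducible \cite{KP,Th}. The multiplicity in their two-point formula
comes from the unirationality of the general fiber \cite{BCMP1}. They
determine the neighborhood combinatorially, and they close their paper
with a short geometric variant, also based on curve neighborhoods.

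These are the closest precedents for our argument. We take the
push-forward from \cite{BM}, and from \cite{FW} the principle that the
curves to be counted are fixed by $T$. The simplification is that we
never determine the image or prove that anything is irreducible. A
$B$-equivariant push-forward can be computed by counting $T$-fixed
points in \emph{any} dense $B$-stable open set (Lemma \ref{count}). We
choose the set of maps from $\pone$ which are \emph{unramified at the
first marked point}. Chains of $T$-stable curves and their multiple
covers are then absent from the start, and one Taylor expansion lists
the fixed points (Lemma \ref{fixed}). This gives the quantum terms,
their multiplicities and the vanishing of the mixed terms together. It
uses no transversality theorem, no irreducibility or connectedness
theorem, and no form of the quantum Chevalley rule.

Associativity turns the Chevalley formula into a linear recurrence for
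the EQLR coefficients, of the kind used for Grassmannians in
\cite{MS,KT}. Let $\sigma(\wo)$ be the unit class.

\begin{ithm}\label{ialg}
The EQLR coefficients are the only family of elements of the fraction
field of $\Lambda$ which satisfies:
\begin{enumerate}
\item[(a)] $c_{\wo,w}^{w,d}=\delta_{d,0}$ for all $w$ and $d$;
\item[(b)] $c_{u,v}^{w,d}=c_{v,u}^{w,d}$ for all $u,v,w$ and $d$;
\item[(c)] the recurrence of Cor.~\ref{rec}, for $u\neq w$.
\end{enumerate}
A finite algorithm computes them from these conditions.
\end{ithm}

This is \cite[Thm.~8.1]{Mi}, the strong form of \cite[Thm.~2]{Mi}. The
original proof is a double induction which divides by sums over paths
in a weighted Bruhat graph, and it needs a positivity argument to show
that these sums are nonzero. An extension to quantum $K$-theory is
given in \cite[\S 5]{BCMP2}. It is also known that divisors generate
the equivariant cohomology after localization
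\cite[Lemma~4.1.3]{CKS}. This quickly gives uniqueness among
associative algebras (Cor.~\ref{coralg}), a stronger hypothesis than
(a)--(c). Our proof needs neither path sums nor generation by
divisors. The solutions of the recurrence form a free module of the
same rank as the cohomology, and it follows that each of them is a
multiplication operator.

Sections \ref{schubert} and \ref{eqqcohs} state the standard facts
that we assume. Theorem \ref{ichev} is proved in \S\ref{eqcs}, and
Theorem \ref{ialg} in \S\S\ref{isos}--\ref{algs}.

\section{Equivariant cohomology of $G/P$}\label{schubert}

We keep most of the notation of \cite{Mi}. The positive roots, simple
roots and Weyl group of $G$ are $\Phi^+$, $\Delta$ and $W$. Those of
the Levi subgroup of $P$ are $\Phi^+_P$, $\Delta_P$ and $W_P$. We
write $s_\alpha$ and $h_\alpha$ for the reflection and the coroot of
$\alpha$, $\omega_\beta$ for the fundamental weights, $w_0$ for the
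longest element, and $W^P$ for the set of shortest representatives of
$W/W_P$. Let $o\in X$ be the base point.

The $B$-orbits in $X$ are the cells $Bwo$ with $w\in W^P$, and $wo$ is
the only $T$-fixed point of its cell. The closure of the cell is the
Schubert variety $X(w)$, of codimension $c(w)$. The equivariant
classes $\sigma(w)=[X(w)]$ form a $\Lambda$-basis of $H^*_T(X)$. We
use $X(w)$, $c(w)$ and $\sigma(w)$ for all $w\in W$; they depend only
on $wW_P$. Let $\wo\in W^P$ represent $w_0$, so that $\sigma(\wo)=1$.
For $\beta\in\dnop$ let $s(\beta)\in W^P$ represent $w_0s_\beta$. The
$\sigma(s(\beta))$ are the Schubert divisor classes.

A \emph{degree} $d=(d_\beta)_{\beta\in\dnop}$ is a class in $H_2(X)$
whose pairings $d_\beta$ with these divisors are nonnegative. We put
$n(d)=\int_d c_1(TX)=\sum n_\beta d_\beta$; the integers $n_\beta$ are
positive.

Let $\mathfrak{u}=\bigoplus_{\alpha\in\pnop}\mathfrak{g}_{-\alpha}$
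and $U=\exp\mathfrak{u}$. The map $\xi\mapsto\exp(\xi)o$ is a
$T$-equivariant isomorphism from $\mathfrak{u}$ onto the open set
$Uo\subset X$. For $\alpha\in\pnop$ choose a nonzero
$e_{-\alpha}\in\mathfrak{g}_{-\alpha}$. Then
\[ f_\alpha(z)=\exp(ze_{-\alpha})\,o \]
extends to an embedding $\pone\to X$ with
$f_\alpha(\infty)=s_\alpha o$. Its degree $d(\alpha)$ has components
$d(\alpha)_\beta=h_\alpha(\omega_\beta)$; see \cite[\S 3]{FW}. We
abbreviate $n(d(\alpha))$ to $n(\alpha)$.

Identify a character $\chi$ of $T$ with $c_1^T(\cx_\chi)\in\Lambda$,
and set
\[ a_\beta(w)=w_0\omega_\beta-w\omega_\beta\in\Lambda. \]
As in the earlier proofs, the terms of degree $d=0$ are supplied by
the classical formula of Chevalley and Kostant--Kumar.

\begin{prop}[\cite{KK}; {\cite[Thm.~11.1.7]{Ku}}]\label{eqc}
For $\beta\in\dnop$ and $w\in W^P$, the cup product in $H^*_T(X)$
satisfies
\[ \sigma(s(\beta))\cdot\sigma(w)=a_\beta(w)\sigma(w)+
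\sum_{\substack{\alpha\in\pnop\\ c(ws_\alpha)=c(w)+1}}
h_\alpha(\omega_\beta)\,\sigma(ws_\alpha). \]
\end{prop}

The references use opposite Schubert varieties; translating by $w_0$
gives this form. For the indexing by cosets see also
\cite[Lemma~8.1]{FW}.

\section{Equivariant quantum cohomology}\label{eqqcohs}

For $d\neq0$ let $M_k=\overline{M}_{0,k}(X,d)$ be the coarse moduli
space of stable maps $(C,p_1,\dots,p_k;f)$ of genus $0$ and degree
$d$. By \cite[Thms.~2 and 3]{FP} it is reduced, projective and of pure
dimension $\dim X+n(d)+k-3$, and the maps with $C\simeq\pone$ form a
dense open subset. The group $G$ acts on $M_k$, and the evaluation
maps $ev_i:M_k\to X$ are equivariant.

Fundamental classes and push-forwards are taken in $T$-equivariant
Borel--Moore homology \cite{EG}, which on $X$ is identified with
$H^*_T(X)$. The equivariant quantum product is
\[ \gamma\circ\gamma'=\gamma\cdot\gamma'+\sum_{d\neq0}q^d\,
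(ev_3)_*\bigl(ev_1^*\gamma\cdot ev_2^*\gamma'\cap[M_3]\bigr). \]
Pairing with the basis dual to $\{\sigma(w)\}$ gives the usual
definition of $c_{u,v}^{w,d}$ as a three-point invariant. The product
is commutative and associative, has unit $\sigma(\wo)$, and is graded
with $\deg q^d=n(d)$ \cite{GK,Kim}.

The divisor axiom states that, for $d\neq0$, the coefficient of $q^d$
in $\sigma(s(\beta))\circ\gamma$ is
\begin{equation}\label{divisor}
d_\beta\,(ev_2)_*\bigl(ev_1^*\gamma\cap[M_2]\bigr).
\end{equation}
Its usual proof (cf.\ \cite[\S 7]{FP}) applies equivariantly. If
$\pi:M_3\to M_2$ forgets the first point, then
$\pi_*(ev_1^*\sigma(s(\beta))\cap[M_3])=d_\beta[M_2]$. This is an
identity in the top degree, where equivariant and ordinary homology
agree. The projection formula now gives \eqref{divisor}.

\section{The Chevalley rule}\label{eqcs}

We evaluate \eqref{divisor} with two lemmas. The first turns a
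push-forward into a count of fixed points.

\begin{lemma}\label{count}
Let $Z$ be a reduced projective $B$-scheme of pure dimension $k$, let
$\phi:Z\to X$ be $B$-equivariant, and let $Z^\circ\subset Z$ be a
dense $B$-stable open subset. Then
\[ \phi_*[Z]=\sum_{v\in W^P,\ \dim X(v)=k} m_v\,\sigma(v), \]
where $m_v$ is the (finite) number of $T$-fixed points of $Z^\circ$
lying over $vo$.
\end{lemma}

\begin{proof}
Since $B$ is connected, it preserves each component of $Z$. The image
of a component is closed, irreducible and $B$-stable, so it is a
Schubert variety. Hence the formula holds with $m_v$ equal to the
number of preimages of a general point of $X(v)$, as we are in
characteristic zero. These preimages lie in $Z^\circ$, because
$\dim(Z\smallsetminus Z^\circ)<k$.

A general point of $X(v)$ is a $B$-translate of $vo$. Therefore
$\phi^{-1}(vo)$ also consists of $m_v$ points, all in $Z^\circ$. The
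connected group $T$ acts on this finite set, so it fixes every point
of it.
\end{proof}

Fix $d\neq0$. Let $M^\circ\subset M_2$ be the $G$-stable open set of
stable maps with $C\simeq\pone$ and $df(p_1)\neq0$. It is dense: a
nonconstant map $\pone\to X$ has only finitely many ramification
points, and $p_1$ can be moved off them.

\begin{lemma}\label{fixed}
The $T$-fixed points of $M^\circ$ with $f(p_1)=wo$ are the maps
$(\pone,0,\infty;wf_\alpha)$, where $\alpha\in\pnop$ and
$d(\alpha)=d$. Different roots give different points.
\end{lemma}

\begin{proof}
After translating by an element of $N(T)$ we may assume $w=1$. Choose
a coordinate $z$ with $p_1=0$ and $p_2=\infty$, and expand $f$ near
$0$:
\[ f(z)=\exp(\xi_1z+\xi_2z^2+\cdots)\,o,\qquad
\xi_j\in\mathfrak{u},\quad \xi_1\neq0. \]
The point is fixed exactly when for every $t\in T$ there is a
$\lambda(t)\in\cx^*$ with $t\cdot f(z)=f(\lambda(t)z)$, that is,
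\[ \mathrm{Ad}(t)\,\xi_j=\lambda(t)^j\,\xi_j\qquad\text{for all }j. \]
For $j=1$ this says that $\xi_1$ lies in a root space
$\mathfrak{g}_{-\alpha}$ and that $\lambda$ is the character
$-\alpha$. For $j\geqslant2$ it then forces $\xi_j=0$, since
$-j\alpha$ is not a root. Thus $f=f_\alpha$ after rescaling $z$.
Conversely, each $f_\alpha$ satisfies the condition, and its tangent
line at $0$ determines $\alpha$.
\end{proof}

\begin{thm}[Equivariant quantum Chevalley rule]\label{eqqc}
For $\beta\in\dnop$ and $w\in W^P$,
\begin{equation}\label{eqqcf}
\begin{split}
\sigma(s(\beta))\circ\sigma(w)=a_\beta(w)\sigma(w)
&+\sum_{c(ws_\alpha)=c(w)+1}h_\alpha(\omega_\beta)\,\sigma(ws_\alpha)\\
&+\sum_{c(ws_\alpha)=c(w)+1-n(\alpha)}
h_\alpha(\omega_\beta)\,q^{d(\alpha)}\sigma(ws_\alpha),
\end{split}
\end{equation}
where $\alpha$ runs over $\pnop$ in both sums.
\end{thm}

\begin{proof}
The terms without $q$ are given by Prop.~\ref{eqc}. Fix $d\neq0$ and
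consider the $B$-stable subschemes
\[ Z=ev_1^{-1}(X(w)),\qquad Z^\circ=M^\circ\cap ev_1^{-1}(Bwo) \]
of $M_2$. Let $F=ev_1^{-1}(o)$ be the scheme-theoretic fiber. For each
$g\in G$, the map $(x,f)\mapsto gxf$ is an isomorphism
$U\times F\to ev_1^{-1}(gUo)$. It identifies $ev_1$ with the first
projection and $M^\circ$ with $U\times(F\cap M^\circ)$. So $ev_1$ is
flat, $F$ is reduced of pure dimension $n(d)-1$, and $F\cap M^\circ$
is dense in $F$. In the same charts we see that $Z$ is reduced of pure
dimension $\dim X(w)+n(d)-1$, and that $Z^\circ$ is open and dense in
$Z$. By flatness, $ev_1^*\sigma(w)\cap[M_2]=[Z]$.

A $T$-fixed point of $Z^\circ$ sends $p_1$ to $wo$. By Lemma
\ref{fixed}, these points are the maps $wf_\alpha$ with $d(\alpha)=d$,
and $ev_2(wf_\alpha)=ws_\alpha o$. Lemma \ref{count} gives
\[ (ev_2)_*[Z]=\sum_{\substack{d(\alpha)=d\\
\dim X(ws_\alpha)=\dim X(w)+n(d)-1}}\sigma(ws_\alpha). \]
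By \eqref{divisor} it remains to multiply by $d_\beta$, which equals
$h_\alpha(\omega_\beta)$ for each $\alpha$ in the sum.
\end{proof}

All coefficients of \eqref{eqqcf} with $d\neq0$ are integers, so
Theorem \ref{ichev} follows.

\medskip
\noindent\emph{Remark.} In the last sum of \eqref{eqqcf} the condition
is imposed on the coset $ws_\alpha W_P$, as in \cite{FW}, and
\cite[Thm.~6.4]{Mi} must be read in this sense. The element
$ws_\alpha$ itself need not lie in $W^P$. For example, when
$X=\mathbb{P}^2$ and $w=1$, the quantum term comes from a reflection
of length $3$.
\medskip

Write \eqref{eqqcf} in the form
\[ \sigma(s(\beta))\circ\sigma(u)=a_\beta(u)\sigma(u)+
\sum_{x,e}m_{\beta,u}^{x,e}\,q^e\sigma(x), \]
where $x\in W^P$ and $e$ is a degree. The $m_{\beta,u}^{x,e}$ are
explicit integers, and
\begin{equation}\label{homog}
m_{\beta,u}^{x,e}=0\quad\text{unless}\quad c(x)+n(e)=c(u)+1.
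\end{equation}

\begin{cor}\label{rec}
For all $u,v,w\in W^P$, all $\beta\in\dnop$ and all $d$,
\[ \bigl(a_\beta(w)-a_\beta(u)\bigr)c_{u,v}^{w,d}=
\sum_{x,\ e\leqslant d}\Bigl(m_{\beta,u}^{x,e}\,c_{x,v}^{w,d-e}
-m_{\beta,x}^{w,e}\,c_{u,v}^{x,d-e}\Bigr). \]
\end{cor}

\begin{proof}
The operators of multiplication by $\sigma(s(\beta))$ and by
$\sigma(v)$ commute. Apply both compositions to $\sigma(u)$ and
compare the coefficients of $q^d\sigma(w)$.
\end{proof}

\section{Two isomorphisms}\label{isos}

We now find all solutions of the recurrence. The stabilizer in $W$ of
the dominant weight $\sum_{\beta\in\dnop}\omega_\beta$ is $W_P$
\cite[\S 1.12]{Hum}. So for each ordered pair $u\neq w$ in $W^P$ there
is a $\beta\in\dnop$ with $a_\beta(u)\neq a_\beta(w)$. Fix any such
root and call it $\beta(u,w)$.

Let $K$ be the fraction field of $\Lambda$, let $R=K[[q]]$, and let
$V=\eqqhx\otimes_{\Lambda[q]}R$. For an $R$-linear operator $A$ on $V$
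write
\[ A\sigma(u)=\sum_w A_u^w\,\sigma(w),\qquad
A_u^w=\sum_d A_u^{w,d}q^d. \]
Let $D_\beta$ be multiplication by $\sigma(s(\beta))$. Define $S$ to
be the $R$-module of operators $A$ such that
$(D_\beta A-AD_\beta)_u^w=0$ whenever $u\neq w$ and
$\beta=\beta(u,w)$. In coefficients these conditions are the
recurrence
\begin{equation}\label{mrec}
A_u^{w,d}=\frac{1}{a_\beta(w)-a_\beta(u)}
\sum_{x,\ e\leqslant d}\Bigl(m_{\beta,u}^{x,e}\,A_x^{w,d-e}
-m_{\beta,x}^{w,e}\,A_u^{x,d-e}\Bigr).
\end{equation}

\begin{prop}\label{two}\mbox{}
\begin{enumerate}
\item The map $A\mapsto(A_w^w)_{w\in W^P}$ is an isomorphism
$S\to R^{W^P}$.
\item The map $A\mapsto A(1)$ is an isomorphism $S\to V$. Its inverse
sends $\gamma$ to the operator of multiplication by $\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Call $c(w)+n(d)-c(u)$ the \emph{height} of the coefficient
$A_u^{w,d}$. Heights are bounded below by $-\dim X$. Each off-diagonal
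coefficient is the left side of exactly one equation \eqref{mrec}. By
\eqref{homog}, the right side of that equation involves only
coefficients of height one less. By induction on the height, every
choice of diagonal entries extends to exactly one element of $S$.

(2) Multiplication by $\gamma\in V$ commutes with every $D_\beta$, so
it belongs to $S$, and it sends $1$ to $\gamma$. We obtain $R$-linear
maps $V\to S\to V$ whose composition is the identity. By (1), $S$ and
$V$ are free of the same finite rank. A one-sided inverse of a square
matrix over a commutative ring is two-sided, so the two maps are
mutually inverse.
\end{proof}

\section{An algorithm for the EQLR coefficients}\label{algs}

For $x\in W^P$ let $\Pi_x\in S$ be the operator with diagonal entries
$(\Pi_x)_w^w=\delta_{x,w}$; its other entries are computed by
\eqref{mrec}. By Prop.~\ref{two} the vectors $\Pi_x(1)$ form a basis
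of $V$. Inverting the matrix of their coordinates gives elements
$r_v^x\in R$ with
\begin{equation}\label{invert}
\sigma(v)=\sum_x r_v^x\,\Pi_x(1).
\end{equation}
The next statement contains Theorem \ref{ialg}, since the EQLR
coefficients satisfy (a)--(c) by \S\ref{eqqcohs} and Cor.~\ref{rec}.

\begin{thm}\label{alg}
Suppose that elements $b_{u,v}^{w,d}\in K$ satisfy:
\begin{enumerate}
\item[(a)] $b_{\wo,w}^{w,d}=\delta_{d,0}$;
\item[(b)] $b_{u,v}^{w,d}=b_{v,u}^{w,d}$;
\item[(c)] the recurrence of Cor.~\ref{rec}, for $u\neq w$ and
$\beta=\beta(u,w)$.
\end{enumerate}
Then $b_{u,v}^{w,d}=c_{u,v}^{w,d}$ for all $u,v,w,d$. These
coefficients are computed in finitely many steps by the formula
\begin{equation}\label{formula}
\sum_d c_{u,v}^{w,d}\,q^d=\sum_x r_v^x\,(\Pi_x)_u^w.
\end{equation}
\end{thm}

We first record the characterization of the algebra that follows from
it, which is \cite[Cor.~8.2]{Mi}.

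\begin{cor}\label{coralg}
Let $\mathcal{A}$ be a graded $\Lambda[q]$-algebra which is
commutative, associative and unital. Suppose that it has a basis
$\{t_w\}_{w\in W^P}$, with $\deg t_w=c(w)$, in which \eqref{eqqcf}
holds. Then $t_w\mapsto\sigma(w)$ is an isomorphism of algebras
$\mathcal{A}\to\eqqhx$.
\end{cor}

\begin{proof}[Proof of the Corollary]
For degree reasons the unit is an integer multiple of $t_{\wo}$. It
equals $t_{\wo}$, because \eqref{eqqcf} gives
$t_{s(\beta)}t_{\wo}=t_{s(\beta)}$. So the structure constants of
$\mathcal{A}$ satisfy (a) and (b), and the proof of Cor.~\ref{rec}
gives (c).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{alg}]
Define operators $L_v$ on $V$ by
$L_v\sigma(u)=\sum_{w,d}b_{u,v}^{w,d}q^d\sigma(w)$. They lie in $S$ by
(c). By (a) and (b), $L_{\wo}$ has the same diagonal as the identity,
so it is the identity by Prop.~\ref{two}(1). Using (b) again,
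\[ L_v(1)=L_{\wo}\sigma(v)=\sigma(v). \]
By Prop.~\ref{two}(2), $L_v$ is multiplication by $\sigma(v)$. This
proves that $b_{u,v}^{w,d}=c_{u,v}^{w,d}$.

By \eqref{invert}, the operator $\sum_x r_v^x\Pi_x\in S$ also sends
$1$ to $\sigma(v)$. It therefore equals $L_v$, which is
\eqref{formula}. Finally, the grading shows that $c_{u,v}^{w,d}=0$
when $n(d)>2\dim X$. We may thus work modulo the ideal of $R$
generated by these monomials $q^d$. Only finitely many degrees remain,
and \eqref{mrec} in degree $d$ involves only degrees $\leqslant d$.
The computation consists of finitely many applications of
\eqref{mrec}, one matrix inversion, and the sum \eqref{formula}.
\end{proof}

\noindent\emph{Remarks.} 1. The proof uses (b) only when one of the
lower indices is $\wo$, and it assumes no homogeneity of the
$b_{u,v}^{w,d}$.

2. The outputs of \eqref{formula} are polynomials, although the
intermediate steps have denominators. Setting the equivariant
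parameters to zero at the end gives the ordinary three-point
Gromov--Witten invariants of $X$. Working modulo $q$ throughout gives
the structure constants of $H^*_T(X)$.

\end{document}
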